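# A short proof of the central limit theorem for linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagahata and Yoshida proved, for a class of linear particle systems containing the binary contact path process, that three properties are equivalent: a Green function inequality, $L^2$-boundedness of the normalized mass, and a central limit theorem in $L^2$. They also proved that the overlap then decays at least like $t^{-d/2}$. We derive the whole theorem from one variance identity, applied to three kinds of test function. Adding a stopping time extends the central limit theorem, in probability, to the entire regular growth phase.

## 1. The theorem

For functions on $\mathbb Z^d$ write $|u|=\sum_x|u_x|$, $\|u\|_2^2=\sum_xu_x^2$ and $\langle u,g\rangle=\sum_xu_xg(x)$. Convolution on $\mathbb Z^d$ is denoted by $*$.

Let $K=(K_x)_{x\in\mathbb Z^d}$ be a random vector, and put
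$$
k_x=\mathbb EK_x,\qquad \Delta=K-\delta_0,\qquad \kappa_1=\sum_x\mathbb E\Delta_x,\qquad \kappa_2=\sum_x\mathbb E\Delta_x^2,\qquad \beta_x=\sum_y\mathbb E[\Delta_y\Delta_{x+y}].
$$
The hypotheses of [NY09] are:

* **(H1)** $0\le K_x\le b_K\mathbf 1\{|x|\le r_K\}$ a.s., for some constants $b_K,r_K$.
* **(H2)** The set $\{x:k_x\ne0\}$ contains a linear basis $v_1,\dots,v_d$ of $\mathbb R^d$.
* **(H3)** $\beta_x=0$ for all $x\neq0$.

By (H1) there is a constant $B$ with $|\Delta|\le B$ a.s. By (H2), $\kappa_2>0$.

Each site $z$ rings at rate one. When it rings, the configuration $\eta$ receives the increment $\eta_z\,\xi_{\cdot-z}$, where $\xi$ is a fresh copy of $\Delta$. Formally, let $N$ be a Poisson process of points $(s,z,\xi)$ with intensity $\lambda=ds\otimes(\text{counting measure})\otimes(\text{law of }\Delta)$. As in [NY09], the process is defined by
$$
\eta_{t,x}=\eta_{0,x}+\int_{(0,t]}\eta_{s-,z}\,\xi_{x-z}\,dN. \tag{1}
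$$
The initial state $\eta_0\in[0,\infty)^{\mathbb Z^d}$ is deterministic, with $0<|\eta_0|<\infty$. (The zero configuration is tacitly excluded in [NY09].) Set
$$
\bar\eta_t=e^{-\kappa_1t}\eta_t,\qquad W_t=|\bar\eta_t| .
$$
As we shall see, $W$ is a nonnegative martingale, so it has an a.s. limit $W_\infty$.

Let $S$ be the random walk from $0$ that jumps by $x$ at rate $(k_x+k_{-x})/2$, and let $G(x)=\int_0^\infty\mathbb P(S_t=x)\,dt$. Let $m=\sum_xxk_x$, and let $\nu$ be the centred Gaussian law with covariance $\big(\sum_xx_ix_jk_x\big)_{i,j}$. For $f\in C_b(\mathbb R^d)$ write
$$
f_t(x)=f\big((x-mt)/\sqrt t\big),\qquad \nu(f)=\int f\,d\nu .
$$

**Theorem 1** ([NY09, Theorem 1.2.1]). *Assume (H1)–(H3). The following are equivalent.*

* **(a)** $\alpha:=\frac{\kappa_2}{2}G(0)<1$.
* **(b)** $\sup_{t\ge0}\mathbb EW_t^2<\infty$.
* **(c)** $\langle\bar\eta_t,f_t\rangle\to\nu(f)\,W_\infty$ *in $L^2$ as $t\to\infty$, for every $f\in C_b(\mathbb R^d)$.*

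*If they hold, there is $C<\infty$ such that, for all $t>0$ and all summable $h:\mathbb Z^d\to[0,\infty)$,*
$$
\sum_{x,y}h(x-y)\,\mathbb E[\bar\eta_{t,x}\bar\eta_{t,y}]\le C\,t^{-d/2}\,|\eta_0|^2\sum_xh(x). \tag{2}
$$

## 2. Earlier work and what is new

**Earlier proofs.** Griffeath [G] obtained (a)⇒(b) for the binary contact path process. The general second-moment theory of linear systems is in Liggett [Li, Chapter IX]. Theorem 1 is due to Nagahata and Yoshida. Their proof has seven lemmas and uses:

1. a Feynman–Kac formula for the two-point function, based on a Markov chain on $\mathbb Z^d\times\mathbb Z^d$ and its dual chain;
2. Khas'minskii's lemma;
3. a central limit theorem for an exponentially weighted chain that differs from a random walk on a transient set;
4. for (2), an $h$-transform, a Sobolev inequality and an ultracontractivity theorem.

In [NY10] they removed (H3) from the equivalence for $d\ge3$ and also treated the dual process, again using items 1 and 3. These are the only proofs of the equivalence that I know.

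Nakashima [N] treated discrete-time systems. Eide [E] treated the averaging process, using coupled walks and singularity analysis. For directed polymers, Bolthausen [Bo] gave a martingale proof of diffusivity at small disorder. Comets and Yoshida [CY] covered the whole weak disorder phase, and Lacoin [La] gave a short proof of their result.

**What is new.** Section 3 proves all of Theorem 1 without any of items 1–4, and without computing the two-point function. It studies a single scalar function,
$$
R(t)=\mathbb E\|\bar\eta_t\|_2^2 .
$$
One identity shows that $R$ determines the variance of $W_t$, solves a renewal equation, and controls the effect of late noise on every bounded test function. The tools are textbook ones: Dynkin's formula, the isometry for Poisson integrals, martingale convergence and the classical central limit theorem. The constant in (2) comes out explicitly.

Section 4 shows that the same identity gives a central limit theorem with no second-moment condition (Theorem 2). To my knowledge this is new for these systems.

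**Borrowed ideas.** Formula (5) below is the usual Duhamel, or mild, form of a linear stochastic equation. Renewal structures for second moments are familiar in related models; see [BB] and [CSZ]. The largest-increment bound in Step 3 is standard in renewal theory. Discarding the noise after a large fixed time is an idea from the polymer literature; see [CY] and [La].

## 3. Proof of Theorem 1

### 3.1. Preliminaries

Sections 3.1 and 3.2 use only (H1).

**Finite moments.** With $A=2B+B^2$,
$$
\mathbb E|\eta_t|^2\le e^{At}|\eta_0|^2. \tag{3}
$$
To see this, first take the process $\eta^a$ started from $\delta_a$. Only rings at occupied sites matter. After $n$ such rings there are $O(n)$ occupied sites, so there is no explosion. A ring at $z$ raises $|\eta|^2$ by at most $A|\eta|\eta_z$, so the generator applied to $|\eta|^2$ is at most $A|\eta|^2$. Dynkin's formula stopped at the $n$th such ring, followed by Gronwall's and Fatou's lemmas, gives (3) for $\eta^a$.

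In general $\eta_t=\sum_a\eta_{0,a}\eta^a_t$ by linearity, and Minkowski's inequality gives (3). This series converges a.s. in $\ell^1$, locally uniformly in $t$, because the expected total variation of each $\eta^a$ on $[0,t]$ is at most $Bte^{At/2}$.

**Poisson isometry** [IW, Chapter II, §3]. Put $\tilde N=N-\lambda$. If $H(s,z,\xi)$ is predictable and $\mathbb E\int_{(0,t]}(|H|+H^2)\,d\lambda<\infty$, then $\big(\int_{(0,u]}H\,d\tilde N\big)_{u\le t}$ is a martingale, and
$$
\mathbb E\Big(\int_{(0,t]}H\,d\tilde N\Big)^2=\mathbb E\int_{(0,t]}H^2\,d\lambda .
$$

**The mean walk.** Let $X_t=\sum_xx\,\Pi^x_t$, where the $\Pi^x$ are independent Poisson processes of rates $k_x$. Write
$$
p_t(x)=\mathbb P(X_t=x),\qquad P_tg(z)=\mathbb E\,g(z+X_t).
$$
By the classical central limit theorem, $(X_t-mt)/\sqrt t$ converges in law to $\nu$. The difference of two independent copies of $X_t$ has the law of $S_{2t}$. Hence
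$$
q(t):=\|p_t\|_2^2=\mathbb P(S_{2t}=0),\qquad \int_0^\infty q(t)\,dt=\tfrac12G(0). \tag{4}
$$

### 3.2. The variance identity

For $0\le T\le t$ and bounded $g:\mathbb Z^d\to\mathbb R$, let
$$
D_{T,t}(g)=\langle\bar\eta_t,g\rangle-\langle\bar\eta_T,P_{t-T}g\rangle .
$$

**Lemma.** *We have*
$$
D_{T,t}(g)=\int_{(T,t]}H\,d\tilde N,\qquad H(s,z,\xi)=\bar\eta_{s-,z}\sum_x\xi_x\,P_{t-s}g(z+x). \tag{5}
$$
*Consequently $D_{T,t}(g)$ has mean zero, and*
$$
\mathbb E\,D_{T,t}(g)^2=\int_T^t\sum_z\mathbb E[\bar\eta_{s,z}^2]\;\mathbb E\Big[\Big(\sum_x\Delta_x\,P_{t-s}g(z+x)\Big)^2\Big]\,ds. \tag{6}
$$

*Proof.* Put $g_s=e^{-\kappa_1s}P_{t-s}g$. Since $\kappa_1=\sum_xk_x-1$,
$$
-\partial_sg_s(z)=\kappa_1g_s(z)+\sum_xk_x\big(g_s(z+x)-g_s(z)\big)=\sum_x\mathbb E[\Delta_x]\,g_s(z+x).
$$
Each coordinate of $\eta$ is a step function of time, so (1) and the product rule give
$$
\eta_{t,y}g_t(y)-\eta_{T,y}g_T(y)=\int_{(T,t]}\eta_{s-,z}\,\xi_{y-z}\,g_s(y)\,dN+\int_T^t\eta_{s,y}\,\partial_sg_s(y)\,ds .
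$$
Sum over $y$; all sums converge absolutely by (3). The left side becomes $D_{T,t}(g)$. The two terms on the right become $\int_{(T,t]}H\,dN$ and $-\int_{(T,t]}H\,d\lambda$. This proves (5).

Since $|H|\le B\|g\|_\infty\bar\eta_{s-,z}$, the bound (3) lets us apply the isometry, which gives (6). ∎

### 3.3. Three test functions

Expanding the squares and using (H3), we have for $u\in\ell^2(\mathbb Z^d)$
$$
\mathbb E\Big(\sum_x\Delta_x\Big)^2=\sum_x\beta_x=\kappa_2,\qquad
\mathbb E\|\Delta*u\|_2^2=\sum_x\beta_x\sum_yu_yu_{x+y}=\kappa_2\|u\|_2^2 .
$$
This is the only use of (H3).

**The constant function.** For $g=1$ we have $D_{0,t}(1)=W_t-W_0$, and $H$ does not depend on $t$. So $W$ is a martingale, and (6) gives
$$
\mathbb EW_t^2=|\eta_0|^2+\kappa_2\int_0^tR(s)\,ds. \tag{7}
$$

**Point masses.** For $g=\delta_y$ and $T=0$, the Lemma gives
$$
\mathbb E\bar\eta_{t,y}^2=(\eta_0*p_t)(y)^2+\int_0^t\sum_z\mathbb E[\bar\eta_{s,z}^2]\;\mathbb E\big[(\Delta*p_{t-s})(y-z)^2\big]\,ds .
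$$
Summing over $y$ yields the renewal equation
$$
R=r+w\star R,\qquad r(t)=\|\eta_0*p_t\|_2^2,\qquad w=\kappa_2\,q, \tag{8}
$$
where $(w\star R)(t)=\int_0^tw(t-s)R(s)\,ds$. By (4), $\int_0^\infty w=\alpha$. Also $0<r\le|\eta_0|^2q$, the upper bound being the triangle inequality in $\ell^2$.

**Arbitrary bounded functions.** Since $|\Delta|\le B$, (6) gives
$$
\mathbb E\,D_{T,t}(g)^2\le B^2\|g\|_\infty^2\int_T^\infty R(s)\,ds. \tag{9}
$$

### 3.4. Conclusion

**Step 1: (a)⇔(b).** By (7), condition (b) says that $I:=\int_0^\infty R$ is finite.

If $I<\infty$, integrating (8) gives $I=\int_0^\infty r+\alpha I$. Since $\int_0^\infty r>0$, this forces $\alpha<1$.

Conversely, let $\alpha<1$ and iterate (8). The remainder $(w^{\star n}\star R)(t)$ is at most $\alpha^n\sup_{s\le t}R(s)$, which tends to $0$ by (3). Since $r\le|\eta_0|^2w/\kappa_2$, we get
$$
R=\sum_{n\ge0}w^{\star n}\star r\le\frac{|\eta_0|^2}{\kappa_2}\sum_{n\ge1}w^{\star n}. \tag{10}
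$$
As $\int_0^\infty w^{\star n}=\alpha^n$, it follows that $I<\infty$.

**Step 2: (b)⇔(c).** Condition (c) with $f=1$ shows that $\mathbb EW_t^2$ has a finite limit. It is nondecreasing by (7), so (b) holds.

Now assume (b). Then $W_T\to W_\infty$ in $L^2$, and $\int_0^\infty R<\infty$. For $T\le t$ write
$$
\langle\bar\eta_t,f_t\rangle-\nu(f)W_\infty
=D_{T,t}(f_t)+\big\langle\bar\eta_T,\,P_{t-T}f_t-\nu(f)\big\rangle+\nu(f)(W_T-W_\infty). \tag{11}
$$
Fix $T$. For each $z$, the central limit theorem for $X$ gives
$$
P_{t-T}f_t(z)=\mathbb E\,f\Big(\frac{z+X_{t-T}-mt}{\sqrt t}\Big)\longrightarrow\nu(f)\qquad(t\to\infty).
$$
Since $\bar\eta_T$ is summable, the middle term of (11) tends to $0$ a.s. It is bounded by $2\|f\|_\infty W_T$, so it also tends to $0$ in $L^2$. Hence, by (9),
$$
\limsup_{t\to\infty}\big\|\langle\bar\eta_t,f_t\rangle-\nu(f)W_\infty\big\|_{L^2}
\le\|f\|_\infty\Big[B\Big(\int_T^\infty R\Big)^{1/2}+\|W_T-W_\infty\|_{L^2}\Big].
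$$
Letting $T\to\infty$ proves (c).

**Step 3: the bound (2).** By Fourier inversion and $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$, every atom of a Poisson law of mean $\mu$ has mass at most
$$
\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mu(1-\cos\theta)}\,d\theta\le\mu^{-1/2}.
$$
Condition on all $\Pi^x_t$ with $x\notin\{v_1,\dots,v_d\}$. By (H2), at most one value of $(\Pi^{v_1}_t,\dots,\Pi^{v_d}_t)$ then gives $X_t=y$. Therefore
$$
q(t)\le\max_yp_t(y)\le c\,t^{-d/2},\qquad c=(k_{v_1}\cdots k_{v_d})^{-1/2}. \tag{12}
$$

The convolution $w^{\star n}(t)$ is the integral of $w(s_1)\cdots w(s_n)$ over $s_1+\dots+s_n=t$. At least one of the $n$ variables is $\ge t/n$. Bound its factor by (12) and integrate the other variables over $[0,\infty)$. This gives
$$
w^{\star n}(t)\le n\cdot\kappa_2\,c\,(t/n)^{-d/2}\cdot\alpha^{n-1}.
$$
So, when $\alpha<1$, (10) yields
$$
R(t)\le C\,t^{-d/2}|\eta_0|^2,\qquad C=c\sum_{n\ge1}n^{1+d/2}\alpha^{n-1}<\infty .
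$$
Finally, $\sum_y\bar\eta_{t,y+x}\bar\eta_{t,y}\le\|\bar\eta_t\|_2^2$ for every $x$, by Cauchy–Schwarz. Thus the left side of (2) is at most $R(t)\sum_xh(x)$. This completes the proof of Theorem 1. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1. Put
$$
\sigma^2=\mathbb E\Big(\sum_x\Delta_x\Big)^2=\mathbb E(|K|-1)^2 .
$$
Thus $\sigma^2>0$ means that mass is not conserved. Under (H2) and (H3), $\sigma^2=\kappa_2>0$.

### 4.1. The whole regular growth phase

The system is said to grow regularly if $\mathbb P(W_\infty>0)>0$.

**Theorem 2.** *Assume only (H1) and $\sigma^2>0$. Then $\langle\bar\eta_t,f_t\rangle\to\nu(f)W_\infty$ in probability for every $f\in C_b(\mathbb R^d)$. In particular, whenever $\mathbb P(W_\infty>0)>0$,*
$$
\sum_xf\Big(\frac{x-mt}{\sqrt t}\Big)\frac{\eta_{t,x}}{|\eta_t|}\longrightarrow\nu(f)\qquad\text{in }\mathbb P(\,\cdot\mid W_\infty>0)\text{-probability}.
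$$

*Proof.* Fix $L>|\eta_0|$ and let $\tau=\inf\{t:W_t>L\}$. The maximal inequality gives $\mathbb P(\tau<\infty)\le|\eta_0|/L$. A ring multiplies $W$ by at most $1+B$, so $W_{t\wedge\tau}\le(1+B)L$. Put
$$
R_L(s)=\mathbb E\big[\|\bar\eta_s\|_2^2\,\mathbf 1\{s\le\tau\}\big].
$$

Multiply the integrand in (5) by the predictable factor $\mathbf 1\{s\le\tau\}$. For $g=1$ and $T=0$, the isometry gives
$$
\sigma^2\int_0^tR_L=\mathbb E(W_{t\wedge\tau}-W_0)^2\le(1+B)^2L^2 .
$$
Hence $R_L$ is integrable on $[0,\infty)$.

For $g=f_t$, the modified integral equals $D_{T,t}(f_t)$ on $\{\tau=\infty\}$. Its second moment is at most $B^2\|f\|_\infty^2\int_T^\infty R_L$. By Chebyshev's inequality,
$$
\sup_{t\ge T}\mathbb P\big(|D_{T,t}(f_t)|>\varepsilon\big)\le\frac{|\eta_0|}{L}+\frac{B^2\|f\|_\infty^2}{\varepsilon^2}\int_T^\infty R_L .
$$
Letting $T\to\infty$ and then $L\to\infty$ shows that the left side tends to $0$ as $T\to\infty$.

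This controls the first term on the right of (11). The middle term tends to $0$ a.s. as $t\to\infty$ for each fixed $T$, as in Step 2. The last term tends to $0$ a.s. as $T\to\infty$. The first claim follows, and dividing by $W_t$ gives the second. ∎

### 4.2. The covariance formula

Assume (H1)–(H3) and (a). Since $r(t)=\sum_{a,b}\eta_{0,a}\eta_{0,b}\,\mathbb P(S_{2t}=a-b)$ and $I=(1-\alpha)^{-1}\int_0^\infty r$, formula (7) gives
$$
\mathbb EW_\infty^2=\sum_{a,b}\eta_{0,a}\eta_{0,b}\Big(1+\frac{\kappa_2G(a-b)}{2-\kappa_2G(0)}\Big).
$$
Let $W^a_\infty$ be the limit for the process $\eta^a$. Taking $\eta_0=\delta_a$, $\delta_b$ and $\delta_a+\delta_b$ shows that the expression in parentheses equals $\mathbb E[W_\infty^aW_\infty^b]$. This is [NY09, Theorem 1.2.3].

### 4.3. Removing (H3)

Assume (H1), (H2), $d\ge3$ and $\sigma^2>0$. Then Theorem 1, including (2), holds with $\alpha=\frac12\sum_x\beta_xG(x)$. This is the criterion of [NY10].

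Indeed, $Q:=\int_0^\infty q$ is finite by (12) and $q\le1$. Formula (7) holds with $\sigma^2$ in place of $\kappa_2$, and (8) holds with
$$
w(t)=\mathbb E\|\Delta*p_t\|_2^2=\sum_x\beta_x\,\mathbb P(S_{2t}=x).
$$
This kernel satisfies $0\le w\le B^2q$ and $\int_0^\infty w=\alpha$.

If $\alpha<1$, the equality in (10) gives $I\le|\eta_0|^2Q/(1-\alpha)$. The largest-increment bound, now with $n+1$ variables, gives
$$
(w^{\star n}\star r)(t)\le c\,|\eta_0|^2\,(n+1)^{d/2}\big(\alpha^n+nB^2Q\,\alpha^{n-1}\big)\,t^{-d/2},
$$
which is summable in $n$. The rest of Section 3.4 is unchanged.

## References

[BB] S. Banerjee and K. Burdzy, *Rates of convergence to equilibrium for potlatch and smoothing processes*, arXiv:2001.09524.

[Bo] E. Bolthausen, *A note on the diffusion of directed polymers in a random environment*, Comm. Math. Phys. 123 (1989), 529–534.

[CSZ] F. Caravenna, R. Sun and N. Zygouras, *On the moments of the (2+1)-dimensional directed polymer and stochastic heat equation in the critical window*, arXiv:1808.03586.

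[CY] F. Comets and N. Yoshida, *Directed polymers in random environment are diffusive at weak disorder*, Ann. Probab. 34 (2006), 1746–1770.

[E] A. Eide, *Concentration and central limit theorem for the averaging process on $\mathbb Z^d$*, arXiv:2404.02351.

[G] D. Griffeath, *The binary contact path process*, Ann. Probab. 11 (1983), 692–705.

[IW] N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland/Kodansha, 1989.

[La] H. Lacoin, *A short proof of diffusivity for the directed polymers in the weak disorder phase*, arXiv:2410.07068.

[Li] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[N] M. Nakashima, *Central limit theorem for linear stochastic evolutions*, J. Math. Kyoto Univ. 49 (2009), 201–224.

[NY09] Y. Nagahata and N. Yoshida, *Central limit theorem for a class of linear systems*, Electron. J. Probab. 14 (2009), 960–977; arXiv:0805.0342.

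[NY10] Y. Nagahata and N. Yoshida, *A note on the diffusive scaling limit for a class of linear systems*, Electron. Commun. Probab. 15 (2010), 68–78; arXiv:0909.3560.
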